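\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption (P)}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tm}{\tilde\mu}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{{\cal F}}
\newcommand{\Pen}{\mathit{Pen}}

\begin{document}
\title{\Large\bf Universal optimality of complexity penalties\\ under arbitrary sparsity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation of a normal mean over an arbitrary solid set, that is, a set closed under shrinking coordinates and changing their signs. We prove a converse to the oracle inequality of model selection: to every estimator there corresponds a complexity penalty whose MAP estimator has, up to an absolute constant, no larger maximal risk over all solid sets simultaneously. The minimax risk of a solid set is shown to be equivalent to the expected energy of its largest element dominated coordinatewise by the noise. Neither result loses a logarithmic factor, and both are asymptotically exact in sparse settings. In particular, for any family $\F$ of supports of size at most $k$, the minimax risk is $2\sigma^2\ln|\F|(1+o(1))$ as $k^{-1}\ln|\F|\to\infty$. We also prove a conjecture of Abramovich \& Grinshtein on regression under structural constraints.
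\end{abstract}

\section{Introduction}
Consider the Gaussian sequence model
\be\label{eq:model}
y_i=\mu_i+\eps_i,\qquad \eps_i\stackrel{i.i.d.}{\sim}{\cal N}(0,\sigma^2),\qquad i\in I,
\ee
where $I$ is finite or countable, $\sigma$ is known and $\mu\in l_2(I)$ is to be estimated. The risk of an estimator $\tm$ is $r(\tm,\mu)=E\|\tm-\mu\|^2$, and the minimax risk of a nonempty set $\Theta$ is $R(\Theta)=\inf_{\tm}\sup_{\mu\in\Theta}r(\tm,\mu)$.

Write $v\preceq\mu$ if $|v_i|\le|\mu_i|$ for all $i$, and call $\Theta$ {\em solid} if $\mu\in\Theta$ and $v\preceq\mu$ imply $v\in\Theta$. Solidity says only that a sparse vector remains sparse when its components are reduced in magnitude. It is our sole assumption: $\Theta$ need not be convex, bounded or invariant under any permutation. Three examples indicate its scope.

\medskip\noindent{\em Example 1. Sparse groups of sparse vectors.} Abramovich \& Grinshtein (2013a) observe $m$ vectors of length $n$. Only $m_0$ of their means are nonzero, and these lie in $l_0$, strong $l_p$ or weak $l_p$-balls. They proved that a penalized likelihood estimator is rate-optimal outside a ``super-sparse'' zone. Rates for related classes were later found by Cai, Zhang \& Zhou (2022) and Li, Zhang \& Yin (2022).

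\medskip\noindent{\em Example 2. Structural constraints.} The support of $\mu$ is contained in a member of a given family $\F$, such as unions of overlapping groups, subtrees, or models with hierarchical interactions. If the members have size at most $k$, the risk $C\sigma^2\max(k,\ln|\F|)$ is attainable. The general lower bound of Abramovich \& Grinshtein (2013b) loses a factor $\ln k$, and they conjectured that this factor can be removed.

\medskip\noindent{\em Example 3. Function classes.} Sobolev, Besov and Triebel--Lizorkin bodies of wavelet coefficients are solid. After an equivalent renorming, so is the unit ball of any space with an unconditional orthonormal basis (Donoho, 1993).

\medskip
The standard strategy in all these problems is to keep $y_i$ for $i$ in a selected set $S$ and to estimate the other means by zero. The set is chosen by least squares with a penalty proportional to $\ln\pi(S)^{-1}$, where $\pi$ is a probability distribution on sets. The risk is then bounded by a multiple of the best trade-off between bias and penalty (Barron, Birg\'e \& Massart, 1999; Birg\'e \& Massart, 2001). Optimality is usually verified one class at a time, by guessing $\pi$ and constructing a matching lower bound. Abramovich \& Grinshtein (2013a) expressed the belief that complexity penalties are the natural way to represent sparsity in general.

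We prove a precise form of this statement. Its core is a converse to the oracle inequality: {\em every} estimator determines a distribution on sets such that its maximal risk over $\{v:v\preceq\mu\}$ is bounded {\em from below} by the corresponding trade-off, for all $\mu$. Hence whatever any procedure achieves over any collection of solid sets, a single complexity penalty achieves up to an absolute constant.

The converse leads to a formula for the minimax risk. For every solid $\Theta$,
\be\label{eq:W}
R(\Theta)\asymp W(\Theta):=E\sup_{\mu\in\Theta}\sum_{i\in I}\min(\mu_i^2,\eps_i^2),
\ee
where $\asymp$ denotes equality up to absolute constants. By solidity, $W(\Theta)=E\sup\{\|\mu\|^2:\mu\in\Theta,\ \mu\preceq\eps\}$, the energy of the largest admissible signal that fits under the noise. Let
$$
D(\mu)=\sum_{i\in I}\min(\mu_i^2,\sigma^2),\qquad D(\Theta)=\sup_{\mu\in\Theta}D(\mu)
$$
be the risk of an oracle who is told which components to keep. We call a sequence of problems {\em sparse} if $D(\Theta)=o(R(\Theta))$, so that locating the large components is the main difficulty. For every such sequence, $R(\Theta)/W(\Theta)\to1$ and complexity penalization attains $R(\Theta)(1+o(1))$. In Example 2 this gives $R\sim2\sigma^2\ln|\F|$, whatever the structure of $\F$.

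For general solid sets in $\mathbb{R}^n$, the classical bounds are $cD(\Theta)\le R(\Theta)\le(2\ln n+1)(D(\Theta)+\sigma^2)$ (Donoho, Liu \& MacGibbon, 1990; Donoho \& Johnstone, 1994a). Donoho {\em et al.} (1995) related the risk to the largest element of $\Theta$ in a deterministic cube, whose half-side is of order $\sigma$ in the lower bound and $\sigma\sqrt{\ln n}$ in the upper bound. Formula (\ref{eq:W}) closes this gap by using the random box of the noise. Logarithmic factors also remain in recent work on orthosymmetric sets and on fast estimators for symmetric norm balls (Jia \& Polyanskiy, 2025; Neykov, 2026). Local metric entropy does determine minimax rates for convex and star-shaped sets through a fixed point equation (Neykov, 2023; Prasadan \& Neykov, 2024), but it gives neither exact constants nor the optimality of keep-or-kill rules. Exact constants in sparse settings are known for particular classes, notably $l_0$ and $l_p$-balls (Donoho {\em et al.}, 1992; Donoho \& Johnstone, 1994b; Abramovich {\em et al.}, 2006; Jiang \& Zhang, 2009; Wu \& Zhou, 2013).

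The closest results outside statistics concern the sharpness of union bounds. Talagrand (1994) and Barvinok \& Samorodnitsky (2007) compared $\ln|\F|$ with the expected maximal weight of a member of $\F$ under independent weights with exponential tails. The latter paper proves their asymptotic equivalence as $k^{-1}\ln|\F|\to\infty$, which is the counterpart of the evaluation of $W$ in Example 2. Park \& Pham (2024) proved a related principle, up to constants, for positive empirical processes. These results concern suprema of random sums rather than estimation risk.

Section \ref{sec:bayes} defines the estimators and Section \ref{sec:main} contains the main theorems. Section \ref{sec:appl} applies them to adaptation, structural constraints and sparse groups. Section \ref{sec:remarks} discusses their limitations, and the Appendix contains the proofs. The letters $c$ and $C$ always denote positive absolute constants, whose values may vary.

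\section{Bayesian MAP estimation with a general prior}\label{sec:bayes}
A {\em model} is a finite set $S\subseteq I$. For any $A\subseteq I$, let $v_A$ be the vector equal to $v$ on $A$ and to zero elsewhere. We use the construction of Abramovich, Grinshtein \& Pensky (2007) and Abramovich \& Grinshtein (2013a), but allow any prior $\pi$ on models. Given $S$, let $\mu_i$, $i\in S$, be independent ${\cal N}(0,\gamma\sigma^2)$ and let the other means vanish. The posterior probability of $S$ is proportional to
\be\label{eq:Lambda}
\Lambda(S)=\pi(S)(1+\gamma)^{-|S|/2}\exp\left\{\frac{\gamma}{1+\gamma}\,\frac{\|y_S\|^2}{2\sigma^2}\right\}.
\ee
The maximum {\em a posteriori} (MAP) model $\hat S$ therefore maximizes $\|y_S\|^2-\Pen(S)$, where
\be\label{eq:pen}
\Pen(S)=2\sigma^2(1+1/\gamma)\ln\left(\pi(S)^{-1}(1+\gamma)^{|S|/2}\right),
\ee
and the {\em MAP estimator} is $\hmu=y_{\hat S}$. For finite $I$ this is penalized least squares.

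When $\mu=0$,
\be\label{eq:one}
E\sum_S\Lambda(S)=\sum_S\pi(S)=1.
\ee
The laws of $y$ for $\mu\in l_2(I)$ are mutually absolutely continuous. Hence $\sum_S\Lambda(S)$ is almost surely finite for every $\mu$, and $\hat S$ exists for infinite $I$ as well. Ties are broken by a fixed enumeration of the models.

We denote the set of large components by $B(\mu)=\{i:|\mu_i|>\sigma\}$, so that
$$
D(\mu)=\sigma^2|B(\mu)|+\|\mu_{B(\mu)^c}\|^2 .
$$

\section{Universal minimaxity of MAP estimators}\label{sec:main}
To obtain exact constants we need an oracle inequality whose leading factor is close to one. It holds if the prior charges enough for every enlargement of a model.

\begin{assumption}
For every model $A$,
$$
\sum_{i\notin A}\pi(A\cup\{i\})\le\frac{|A|+1}{4}\,\pi(A).
$$
\end{assumption}

As the proof of Theorem \ref{th:universal} shows, any prior can be modified to satisfy Assumption (P) at the cost of adding $O(|S|+1)$ to $\ln\pi(S)^{-1}$.

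\begin{theorem}[general upper bound]\label{th:upper}
Let $\gamma\ge1$ and let $\pi$ satisfy Assumption (P). Then, for all $\mu\in l_2(I)$,
$$
r(\hmu,\mu)\le(1+1/\gamma)\inf_S\left\{\|\mu_{S^c}\|^2+\Pen(S)\right\}+68\gamma^2D(\mu)+128\gamma\sigma^2(1-\pi(\emptyset)).
$$
\end{theorem}

For large $\gamma$ the price of a model is close to $2\sigma^2\ln\pi(S)^{-1}$. For comparison, the mixture estimator of Leung \& Barron (2006) pays $4\sigma^2\ln\pi(S)^{-1}$, with leading factor one and a smaller dimensional term.

We turn to the converse. It cannot hold for the pointwise risk, since a constant estimator has zero risk at one point. The appropriate object is the {\em risk envelope}
$$
\bar r(\tm,\mu)=\sup_{v\preceq\mu}r(\tm,v).
$$
Nothing is lost for minimax purposes, because $r$ and $\bar r$ have the same supremum over every solid set. The usual hyperrectangle argument, recalled in the Appendix, gives
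\be\label{eq:rect}
D(\mu)\le7\,\bar r(\tm,\mu).
\ee

\begin{theorem}[general lower bound]\label{th:lower}
For every estimator $\tm$ and every $0<\eta\le1$ there exists a probability distribution $\nu$ on models such that, for all $\mu\in l_2(I)$,
\be\label{eq:lower}
\min_{S\subseteq B(\mu)}\left\{\|\mu_{S^c}\|^2+2\sigma^2\ln\nu(S)^{-1}\right\}\le(1+\eta)\,\bar r(\tm,\mu)+C\eta^{-2}D(\mu).
\ee
\end{theorem}

The same constant $2$ appears in both theorems, and together they give the main result.

\begin{theorem}[universality of MAP estimators]\label{th:universal}
For every estimator $\tm$ and every $\gamma\ge1$ there exists a prior $\pi$ satisfying Assumption (P) whose MAP estimator obeys
\be\label{eq:universal}
r(\hmu,\mu)\le(1+C/\gamma)\,\bar r(\tm,\mu)+C\gamma^2D(\mu)\qquad\mbox{for all }\mu\in l_2(I).
\ee
In particular, for $\gamma=1$,
$$
\sup_{\mu\in\Theta}r(\hmu,\mu)\le C\sup_{\mu\in\Theta}r(\tm,\mu)\qquad\mbox{simultaneously for all solid }\Theta .
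$$
\end{theorem}

The prior does not depend on $\Theta$. Thus, if rate-optimal adaptation over a collection of solid sets is possible at all, a MAP estimator achieves it. If adaptation has a price, a MAP estimator pays no more than any given competitor, up to a constant. Letting $\gamma$ grow slowly, the same holds with the factor $1+o(1)$ for every collection over which $D(\Theta)/R(\Theta)\to0$ uniformly. There is no additive term of order $\sigma^2$ in (\ref{eq:universal}), so arbitrarily small sets are covered.

\begin{theorem}[minimax risk of a solid set]\label{th:formula}
Let $\Theta\subseteq l_2(I)$ be solid and write $R$, $W$, $D$ for $R(\Theta)$, $W(\Theta)$, $D(\Theta)$. Then
$$
cW\le R\le CW .
$$
If these quantities are finite, then
$$
|R-W|\le CD^{1/3}W^{2/3},
$$
and some MAP estimator has maximal risk over $\Theta$ at most $R+CD^{1/3}R^{2/3}$.
\end{theorem}

The condition $D=o(R)$ cannot simply be dropped from the conclusion $R\sim W$. For the cube $[-\sigma,\sigma]^n$ we have $W\approx0.52\,n\sigma^2$, whereas $R\approx0.45\,n\sigma^2$ (Casella \& Strawderman, 1981).

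\section{Applications}\label{sec:appl}
We first characterize the risk profiles that can be attained over all supports at once. For an estimator $\tm$, let $r(\tm,S)$ be the supremum of $r(\tm,\mu)$ over vectors $\mu$ that vanish outside $S$.

\begin{corollary}[Kraft inequality for estimators]\label{cor:kraft}
For every estimator $\tm$ and $0<\eta\le1$,
$$
\sum_S\exp\left\{-(1+\eta)\frac{r(\tm,S)}{2\sigma^2}-C\eta^{-2}|S|\right\}\le1 .
$$
Conversely, let $\psi(S)$ be nondecreasing under inclusion with $\sum_S\exp\{-\psi(S)/(2\sigma^2)\}\le1$. Then for every $\gamma\ge1$ some MAP estimator satisfies $r(\hmu,S)\le(1+C/\gamma)\psi(S)+C\gamma^2\sigma^2|S|$ for all $S$.
\end{corollary}

The summability of model weights, which is an assumption in the theory of Birg\'e \& Massart (2001), is therefore a constraint on all estimators.

Return to Example 2. Let $\F$ be a finite family of models whose largest member has size $k\ge1$, and let $\Theta_\F$ consist of the vectors that vanish outside some $S\in\F$.

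\begin{corollary}[arbitrary structural constraints]\label{cor:family}
$R(\Theta_\F)\asymp\sigma^2(k+\ln|\F|)$ and
$$
\left|R(\Theta_\F)-2\sigma^2\ln|\F|\right|\le C\sigma^2k^{1/3}(k+\ln|\F|)^{2/3}.
$$
In particular, $R(\Theta_\F)\sim2\sigma^2\ln|\F|$ uniformly over all families as $k^{-1}\ln|\F|\to\infty$.
\end{corollary}

To first order, it does not matter how the members of $\F$ overlap. For all $k$-subsets of $n$ points with $k=o(n)$ we recover the risk $2\sigma^2k\ln(n/k)$ of Donoho {\em et al.} (1992). For an $n\times n$ matrix with at most one nonzero entry in each row and column, $|\F|=n!$. For a signal on an unknown spanning tree of the complete graph on $n$ vertices, $|\F|=n^{n-2}$. In both cases $R\sim2\sigma^2n\ln n$.

Now consider the regression model $y=X\beta+\eps$, $\eps\sim{\cal N}(0,\sigma^2I_n)$. Let $\phi_{\min}$ and $\phi_{\max}>0$ be the extreme values of $\|Xu\|^2$ over unit vectors $u$ supported on a union of two members of $\F$.

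\begin{corollary}[regression under structural constraints]\label{cor:regression}
$$
\inf_{\tilde y}\sup_{\beta\in\Theta_\F}E\|\tilde y-X\beta\|^2\ge c\,\frac{\phi_{\min}}{\phi_{\max}}\,\sigma^2\max(k,\ln|\F|).
$$
The same holds if the support of $\beta$ is required to be exactly a member of $\F$.
\end{corollary}

This removes the logarithmic factor from Theorem 2 of Abramovich \& Grinshtein (2013b) and proves their conjecture.

Finally, take Example 1, where $I=\{1,\dots,n\}\times\{1,\dots,m\}$. Call $\Theta$ {\em invariant} if it is preserved by permuting the $m$ vectors and by permuting the components of each vector separately. Let a model $S$ meet $m_0$ of the vectors, in $h_j\ge1$ components each. The prior of Abramovich \& Grinshtein (2013a) is
\be\label{eq:AG}
\pi(S)=\frac{\pi_0(m_0)\prod_j\pi_j(h_j)}{N(S)},\qquad N(S)=\binom{m}{m_0}\prod_j\binom{n}{h_j},
\ee
with products over the vectors met by $S$. Its MAP estimator is computed by sorting.

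\begin{corollary}[sparse groups of sparse vectors]\label{cor:groups}
Let $\gamma\ge1$, and in (\ref{eq:AG}) let $\pi_0(m_0)\propto12^{-m_0}$, $0\le m_0\le m$, and $\pi_j(h)\propto12^{-h}$, $1\le h\le n$. Then for every invariant solid $\Theta$,
$$
\sup_{\mu\in\Theta}r(\hmu,\mu)\le(1+C/\gamma)R(\Theta)+C\gamma^2(D(\Theta)+\sigma^2).
$$
\end{corollary}

With fixed $\gamma$, this estimator is thus rate-optimal over {\em every} invariant solid set with $R(\Theta)\ge\sigma^2$. This includes the super-sparse classes and the mixed-norm balls whose risk is at least that large.

\section{Concluding remarks}\label{sec:remarks}
Over solid sets, choosing an estimator is equivalent to choosing a prior on supports. The equivalence always holds up to an absolute constant, and it is asymptotically exact in sparse settings. It yields the formula (\ref{eq:W}), which replaces the construction of lower bounds for individual classes by the evaluation of one expectation.

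The prior in Theorem \ref{th:universal} comes from a duality argument. We make no claim that it, or its MAP estimator, can be computed efficiently in general, although Corollary \ref{cor:groups} shows that both can be explicit. We have not determined the best order of the remainder in Theorem \ref{th:formula}, and in dense settings our results give rates only.

\section*{Appendix}
By rescaling we assume $\sigma=1$. We write $B$ for $B(\mu)$ and $H(\cdot)$ for Shannon entropy, with $0\ln0=0$.

To verify (\ref{eq:rect}), let $a_i=\min(|\mu_i|,1)$ and put on $\{v:v\preceq\mu\}$ the prior $v_i=s_ia_i$ with independent random signs $s_i$. If $s_i\tm_i\le0$, the loss in coordinate $i$ is at least $a_i^2$. By the Neyman--Pearson lemma this event has probability at least $P(\eps_i>1)>1/7$. Summing over $i$ gives (\ref{eq:rect}).

\subsection*{Proof of Theorem \ref{th:upper}}
Put $\kappa=1/(1+\gamma)$, $\alpha=1-\pi(\emptyset)$, $\hat A=\hat S\cap B$ and $\hat T=\hat S\setminus B$. We first show that
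\be\label{eq:false}
E\|y_{\hat T}\|^2\le16\gamma^2D(\mu)+32\gamma\alpha .
\ee

By Assumption (P), every subset of a model of positive probability has positive probability. For $\pi(A)>0$ let
$$
M_j(A)=\sum_{T\cap A=\emptyset,\ |T|=j}\frac{\pi(A\cup T)}{\pi(A)} .
$$
Applying Assumption (P) to each $A\cup T$ gives $(j+1)M_{j+1}(A)\le(|A|+j+1)M_j(A)/4$, so $M_j(A)\le\binom{|A|+j}{j}4^{-j}$. For $A\ne\emptyset$ it follows that
\be\label{eq:MA}
\sum_{j\ge1}2^{j/2}M_j(A)\le(1-\sqrt2/4)^{-|A|-1}\le4^{|A|}.
\ee
For $A=\emptyset$ we have $M_{j+1}(\emptyset)\le M_j(\emptyset)/4$. Hence $\pi(\emptyset)\ge3/4$, $M_1(\emptyset)\le4\alpha/3$ and
\be\label{eq:M0}
\sum_{j\ge1}2^{j/2}M_j(\emptyset)\le4\alpha .
\ee

Since $\Lambda(\hat S)/\Lambda(\hat A)\ge1$, multiplying this ratio by $e^{\kappa\|y_{\hat T}\|^2/4}$ shows that
$$
e^{\kappa\|y_{\hat T}\|^2/4}\le1+\sum_{A\subseteq B,\ \pi(A)>0}\ \sum_{\emptyset\ne T\subseteq B^c}\frac{\pi(A\cup T)}{\pi(A)}\prod_{i\in T}\sqrt\kappa\,e^{(1-\kappa/2)y_i^2/2}.
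$$
For $t<1$, $Ee^{ty_i^2/2}=(1-t)^{-1/2}\exp\{t\mu_i^2/(2(1-t))\}$. Each factor of the product therefore has mean at most $\sqrt2\,e^{\mu_i^2/\kappa}$. By (\ref{eq:MA}) and (\ref{eq:M0}), the right-hand side has mean at most $e^{\|\mu_{B^c}\|^2/\kappa}(5^{|B|}+4\alpha)$. Jensen's inequality gives
$$
E\|y_{\hat T}\|^2\le\frac4\kappa\left(\frac{\|\mu_{B^c}\|^2}{\kappa}+|B|\ln5+4\alpha\right),
$$
and (\ref{eq:false}) follows from $\ln5\le1/\kappa\le2\gamma$.

Now fix a model $S$. The definition of $\hat S$ and $\Pen\ge0$ imply $\|y_{\hat A}\|^2+\|y_{\hat T}\|^2\ge\|y_{S\cap B}\|^2-\Pen(S)$, that is,
\be\label{eq:compare}
\|y_{B\setminus\hat A}\|^2\le\|y_{B\setminus S}\|^2+\Pen(S)+\|y_{\hat T}\|^2 .
\ee
The loss in coordinate $i$ equals $\eps_i^2$ on $\hat A$, and equals $\mu_i^2\le(1+1/\gamma)y_i^2+(1+\gamma)\eps_i^2$ on $B\setminus\hat A$. The total loss on $B^c$ is $\|y_{\hat T}-\mu_{B^c}\|^2$. Hence
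$$
\|\hmu-\mu\|^2\le(1+1/\gamma)\|y_{B\setminus\hat A}\|^2+(1+\gamma)\|\eps_B\|^2+2\|y_{\hat T}\|^2+2\|\mu_{B^c}\|^2 .
$$
Insert (\ref{eq:compare}) and use $E\|y_{B\setminus S}\|^2\le\|\mu_{S^c}\|^2+|B|$ to get
$$
r(\hmu,\mu)\le(1+1/\gamma)\left\{\|\mu_{S^c}\|^2+\Pen(S)\right\}+(3+\gamma)D(\mu)+4E\|y_{\hat T}\|^2 .
$$
The theorem follows from (\ref{eq:false}). \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:lower}}
We first prove the inequality on average over a prior on $\mu$, by means of a linear program. Its primal solution shrinks $\mu$ to a signal that cannot be estimated (Lemma \ref{lem:hide}). Its dual solution yields a model with small bias and small entropy (Lemma \ref{lem:round}). A separation argument then removes the averaging.

Fix $k\ge1$ and an integer $L\ge2$, and put $\delta=1/(L-1)$. Let $\Theta_k=\{\mu:|B(\mu)|\in\{0,k\}\}$. Let $\mu$ be random with a finitely supported distribution $P$ on $\Theta_k$, and put $p=P(B\ne\emptyset)$, so that $E|B|=kp$. For nonempty models $T$ define
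$$
Q(T)=2^{-k}P(T\subseteq B).
$$
Then $Q$ is nonincreasing under inclusion and $\sum_{T\ne\emptyset}Q(T)\le p$. For each $\mu$ in the support of $P$ let
\be\label{eq:LP}
V(\mu)=\max\left\{\sum_{i\in B}v_i:\ 0\le v_i\le\mu_i^2,\quad\sum_{i\in T}v_i\le2\ln Q(T)^{-1}\ \mbox{ for all }\emptyset\ne T\subseteq B\right\}.
\ee

The next lemma bounds the overlap between the signal and a draw from the posterior. This is the planting idea used for spread measures by Mossel {\em et al.} (2022).

\begin{lemma}\label{lem:hide}
$EV(\mu)\le(1+\delta)^3\left(E\bar r(\tm,\mu)+3kp/\delta^2\right)$.
\end{lemma}

\begin{proof}
Take a solution $v$ of (\ref{eq:LP}). Put $w_i=(1+\delta)^{-3/2}\sqrt{v_i}$ on $B$ and $w_i=0$ elsewhere, and let $y=w+\eps$ with $\eps$ independent of $\mu$. Let $\bar w=E(w|y)$. Since $w\preceq\mu$,
\be\label{eq:bayes}
E\bar r(\tm,\mu)\ge E\|w-\bar w\|^2=(1+\delta)^{-3}EV(\mu)-E\langle w,\bar w\rangle .
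\ee

Let $(B',w')$ be an independent copy of $(B,w)$, and let $E'$ and $P'$ refer to this copy alone. Put $\ell(w')=\exp\{\langle w',y\rangle-\|w'\|^2/2\}$. Then $\bar w=E'[w'\ell(w')]/E'\ell(w')$, and Jensen's inequality gives
$$
\delta\langle w,\bar w\rangle\le\ln E'\left[e^{\delta\langle w,w'\rangle}\ell(w')\right]-\ln E'\ell(w').
$$
The mean of $\ln E'\ell(w')$ is the Kullback--Leibler divergence of the law of $y$ from that of $\eps$, so it is nonnegative. In the first term,
$$
e^{\delta\langle w,w'\rangle}\ell(w')=\prod_{i\in B'}\exp\left\{w_i'\big((1+\delta)w_i+\eps_i\big)-w_i'^2/2\right\}.
$$
Condition on $\mu$ and $\eps_B$, and move the expectation over $\eps_{B^c}$ inside the logarithm by Jensen's inequality. The factors with $i\notin B$ have mean one. A factor with $i\in B\cap B'$ is at most
$$
\exp\left\{\big((1+\delta)w_i+\eps_i\big)^2/2\right\}\le\exp\left\{(1+\delta)^3w_i^2/2+(1+1/\delta)\eps_i^2/2\right\}\le e^{v_i/2+\eps_i^2/\delta}.
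$$
Therefore
$$
\delta E\langle w,\bar w\rangle\le\frac{E\|\eps_B\|^2}{\delta}+E\ln\sum_{T\subseteq B}P'(B\cap B'=T)\exp\Big\{\sum_{i\in T}v_i/2\Big\}.
$$
For $T\ne\emptyset$ we have $P'(B\cap B'=T)\le2^kQ(T)$. By the constraints in (\ref{eq:LP}), each of the $2^{|B|}$ summands is at most $2^{|B|}$. Thus $\delta E\langle w,\bar w\rangle\le(1/\delta+\ln4)kp\le3kp/\delta$, and (\ref{eq:bayes}) completes the proof.
\end{proof}

For the dual program we need an inequality of Shearer's type (Chung {\em et al.}, 1986) in which the covering weights may depend on the random variables being covered.

\begin{lemma}\label{lem:entropy}
Let $Z_1,\dots,Z_J$ be $\{0,1\}$-valued random variables and let $q_j=P(Z_j=1|Z_1,\dots,Z_{j-1})$. Let $f_\tau$, $\tau\subseteq\{1,\dots,J\}$, be $[0,1]$-valued random variables such that $\sum_{\tau\ni j}f_\tau=a_jZ_j$ for all $j$, where $a_j>0$ are constants. Then
$$
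\sum_ja_jE\left(q_j\ln q_j^{-1}\right)\le\sum_\tau(Ef_\tau)\ln(Ef_\tau)^{-1}.
$$
\end{lemma}

\begin{proof}
Let $f_{\tau,j}=E(f_\tau|Z_1,\dots,Z_j)$ and $\varphi(t)=t\ln t$. By convexity and the martingale property,
$$
0\le E\varphi(f_{\tau,j})-E\varphi(f_{\tau,j-1})=E\left(f_{\tau,j}\ln\frac{f_{\tau,j}}{f_{\tau,j-1}}\right).
$$
Since $\varphi\le0$ on $[0,1]$, the sum of these increments over $j$ is at most $-\varphi(Ef_\tau)$. Keep only the increments with $j\in\tau$ and sum over $\tau$. For fixed $j$ we have $\sum_{\tau\ni j}f_{\tau,j}=a_jZ_j$ and $\sum_{\tau\ni j}f_{\tau,j-1}=a_jq_j$. The log-sum inequality then gives
$$
\sum_{\tau\ni j}f_{\tau,j}\ln\frac{f_{\tau,j}}{f_{\tau,j-1}}\ge a_jZ_j\ln q_j^{-1}.
$$
Taking expectations proves the lemma.
\end{proof}

We now round the dual solution by taking level sets, as is done for submodular functions (Lov\'asz, 1983). Lemma \ref{lem:entropy} takes the place of submodularity.

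\begin{lemma}\label{lem:round}
There is a model $S=S(\mu)\subseteq B$, depending only on $\mu$, such that
$$
E\|\mu_{B\setminus S}\|^2+2H(S)\le(1+\delta)EV(\mu)+10kp/\delta .
$$
\end{lemma}

\begin{proof}
By linear programming duality there are weights $z_T=z_T(\mu)\ge0$, $\emptyset\ne T\subseteq B$, such that
\be\label{eq:dual}
V(\mu)=\sum_{i\in B}\mu_i^2(1-x_i)_++2\sum_Tz_T\ln Q(T)^{-1},\qquad x_i=\sum_{T\ni i}z_T .
\ee
Put $z_T=0$ for all other $T$. Define the level $l_i=\min(\lfloor Lx_i\rfloor,L-1)$, which is zero outside $B$, and the models $S_l=\{i:l_i\ge l\}$, $l=1,\dots,L-1$. An index $i\in B$ is absent from $L-1-l_i\le L(1-x_i)_+$ of these models. Hence
\be\label{eq:biaslevels}
\sum_{l=1}^{L-1}\|\mu_{B\setminus S_l}\|^2\le L\sum_{i\in B}\mu_i^2(1-x_i)_+ .
\ee

Next we trim the weights. For each $i\in B$ in turn, transfer a common fraction of the weight of every $T\ni i$ to $T\setminus\{i\}$, so that the total weight of the sets containing $i$ becomes $l_i/L\le x_i$. Weight transferred to the empty set is discarded. This leaves the total weight at the other indices unchanged. Since $Q$ is monotone, it does not increase the second sum in (\ref{eq:dual}). The resulting weights $z_T'$ satisfy
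$$
\sum_{T\ni i}z_T'=l_i/L,\qquad z_T'\le1,\qquad\sum_Tz_T'|T|\le|B| .
$$

Only finitely many indices $i$ belong to $B$ with positive probability. Enumerate the pairs $j=(i,l)$ with such $i$ and $1\le l\le L-1$ in order of decreasing $l$. Put $Z_j=\mathbb{I}\{l_i=l\}$ and $a_j=l/L$. For a set of pairs of the form $\tau=\{(i,b_i):i\in T\}$ with $T\ne\emptyset$, put
$$
f_\tau=z_T'\,\mathbb{I}\{b_i=l_i\mbox{ for all }i\in T\},\qquad Q_\tau=Q(T)L^{-|T|}.
$$
For all other $\tau$ put $f_\tau=Q_\tau=0$. Then $\sum_{\tau\ni j}f_\tau=a_jZ_j$ and $\sum_\tau Q_\tau\le p$, and $f_\tau=0$ whenever $Q_\tau=0$. Write $g_j=E(q_j\ln q_j^{-1})$. Lemma \ref{lem:entropy} and the inequality $t\ln t^{-1}\le t\ln s^{-1}+s$, applied with $t=Ef_\tau$ and $s=Q_\tau$, give
\be\label{eq:ag}
\sum_ja_jg_j\le E\sum_Tz_T\ln Q(T)^{-1}+kp\ln L+p .
\ee

The model $S_l$ is a function of the variables $Z_j$ with $a_j\ge l/L$, which form an initial segment of the enumeration. By the chain rule and the inequality $-(1-q)\ln(1-q)\le q$,
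$$
H(S_l)\le\sum_{j:\,a_j\ge l/L}(g_j+Eq_j)\le\sum_{j:\,a_j\ge l/L}g_j+kp .
$$
Thus $\sum_lH(S_l)\le L\sum_ja_jg_j+(L-1)kp$. Combining this with (\ref{eq:dual})--(\ref{eq:ag}),
$$
\frac1{L-1}\sum_{l=1}^{L-1}\left\{E\|\mu_{B\setminus S_l}\|^2+2H(S_l)\right\}\le(1+\delta)\left\{EV(\mu)+2kp\ln L+2p\right\}+2kp .
$$
Since $\ln L\le1/\delta$ and $\delta\le1$, one of the models $S_l$ has the required property.
\end{proof}

We can now prove the theorem. Let ${\cal P}$ be the set of measures on models with total mass at most one. It is convex, and compact under pointwise convergence. For $\nu\in{\cal P}$ define
$$
\Psi(\nu,\mu)=-2\ln\sum_{S\subseteq B}\nu(S)e^{-\|\mu_{B\setminus S}\|^2/2},\qquad u(\mu)=(1+\delta)^4\bar r(\tm,\mu)+58|B|/\delta^2 .
$$
The function $\Psi(\cdot,\mu)$ is convex and lower semicontinuous. If $\nu$ is the law of the model $S(\mu)$ in Lemma \ref{lem:round}, then Lemmas \ref{lem:hide} and \ref{lem:round} give
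\be\label{eq:average}
E\Psi(\nu,\mu)\le E\|\mu_{B\setminus S}\|^2+2H(S)\le Eu(\mu).
\ee
Such a $\nu$ exists for every finitely supported $P$ on $\Theta_k$.

Take points $\mu^1,\dots,\mu^M\in\Theta_k$ at which $u$ is finite, and let
$$
K=\left\{t\in\mathbb{R}^M:\mbox{ there is }\nu\in{\cal P}\mbox{ with }\Psi(\nu,\mu^s)\le t_s\mbox{ for all }s\right\}.
$$
This set is nonempty, convex, closed, and stable under increasing coordinates. Suppose that $(u(\mu^s))_s\notin K$. Strict separation gives a probability vector $P$ with $\sum_sP_su(\mu^s)<\inf_{t\in K}\sum_sP_st_s$. Take the $\nu$ of (\ref{eq:average}) for this $P$, and mix it with an arbitrarily small point mass at $\emptyset$ to make every $\Psi(\nu,\mu^s)$ finite. This contradicts the strict inequality.

The closed sets $\{\nu\in{\cal P}:\Psi(\nu,\mu)\le u(\mu)\}$, $\mu\in\Theta_k$, therefore have the finite intersection property. By compactness they have a common element $\nu_k$.

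Let $\nu=\sum_{k\ge1}2^{-k}\nu_k$, with any missing mass added to $\emptyset$. Suppose $|B|=k\ge1$. Then $\Psi(\nu,\mu)\le u(\mu)+2k\ln2$, and the sum defining $\Psi$ has $2^k$ terms, so
$$
\min_{S\subseteq B}\left\{\|\mu_{B\setminus S}\|^2+2\ln\nu(S)^{-1}\right\}\le u(\mu)+4|B|\ln2 .
$$
If $B=\emptyset$, then $\mu\in\Theta_k$ for every $k$. In that case $\nu_k(\emptyset)\ge e^{-u(\mu)/2}$ for every $k$, and the same bound holds. Adding $\|\mu_{B^c}\|^2$ bounds the left-hand side of (\ref{eq:lower}) by $(1+\delta)^4\bar r(\tm,\mu)+61D(\mu)/\delta^2$. Finally, choose $L-1=\lceil15/\eta\rceil$, so that $(1+\delta)^4\le1+15\delta\le1+\eta$ and $\delta\ge\eta/16$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{th:universal}}
Let $\nu$ be any probability distribution on models. Put $\rho=1/(4\gamma^2)$ and
$$
\pi(A)=\frac{\rho^{|A|}}{Z}\sum_{S\supseteq A}\nu(S)\binom{|S|}{|A|}^{-1},\qquad Z=\sum_S\nu(S)\sum_{a=0}^{|S|}\rho^a\le1+2\rho(1-\nu(\emptyset)).
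$$
Then $\pi$ is a probability distribution. The identity $(s-a)\binom{s}{a+1}^{-1}=(a+1)\binom{s}{a}^{-1}$ for $a<s$ shows that $\sum_{i\notin A}\pi(A\cup\{i\})\le\rho(|A|+1)\pi(A)$, so Assumption (P) holds. Moreover,
$$
\pi(S)\ge\frac{\nu(S)\rho^{|S|}}{Z},\qquad1-\pi(\emptyset)=1-\frac1Z\le\ln Z\le\frac{1-\nu(\emptyset)}{2\gamma^2}.
$$
Theorem \ref{th:upper} now gives, for all $\mu$ and $S$,
\be\label{eq:anynu}
r(\hmu,\mu)\le(1+1/\gamma)^2\left\{\|\mu_{S^c}\|^2+2\ln\nu(S)^{-1}\right\}+C\gamma|S|+68\gamma^2D(\mu)+\frac{68}{\gamma}(1-\nu(\emptyset)).
\ee

Take $\nu$ from Theorem \ref{th:lower} with $\eta=1/\gamma$. Let $S$ attain the minimum in (\ref{eq:lower}), so that $|S|\le D(\mu)$. Applying (\ref{eq:lower}) at the origin gives
$$
1-\nu(\emptyset)\le\ln\nu(\emptyset)^{-1}\le\bar r(\tm,0)\le\bar r(\tm,\mu).
$$
Substitution in (\ref{eq:anynu}) proves (\ref{eq:universal}). The last assertion follows from (\ref{eq:rect}). \hfill$\Box$

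\subsection*{Proof of Theorem \ref{th:formula}}
We may assume $D>0$, since otherwise $\Theta=\{0\}$. By (\ref{eq:rect}), $D\le7R$. Also $D\le2W$, because $\min(\mu_i^2,\eps_i^2)\ge\min(\mu_i^2,1)\min(\eps_i^2,1)$ and $E\min(\eps_i^2,1)>1/2$. For $x\in\mathbb{R}^I$ let
$$
F(x)=\sup_{\mu\in\Theta}\Big(\sum_i\min(\mu_i^2,x_i^2)\Big)^{1/2},
$$
so that $W=EF(\eps)^2$. The supremum may be taken over a countable dense subset of $\Theta$, so $F$ is measurable. It is monotone with respect to $\preceq$, and satisfies $F(x+v)\le F(x)+\|v\|$ and $F(tx)\le tF(x)$ for $t\ge1$.

\medskip\noindent
I. {\em Lower bound on $R$.} Take any prior $\pi$ and any $\gamma$, and evaluate (\ref{eq:Lambda}) at $y=\eps$. For every $\mu$ and $S$,
$$
\sum_i\min(\mu_i^2,\eps_i^2)\le\|\mu_{S^c}\|^2+\|\eps_S\|^2\le\|\mu_{S^c}\|^2+\Pen(S)+2(1+1/\gamma)\ln\sum_{S'}\Lambda(S').
$$
By (\ref{eq:one}) and Jensen's inequality, the last term has nonpositive mean. Hence
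\be\label{eq:Wpen}
W\le\sup_{\mu\in\Theta}\inf_S\left\{\|\mu_{S^c}\|^2+\Pen(S)\right\}.
\ee
Suppose $R<\infty$. Apply Theorem \ref{th:lower} with $\eta=1/\gamma$ to estimators whose maximal risks over $\Theta$ tend to $R$, and use $\pi=\nu$ in (\ref{eq:Wpen}). Since the models in (\ref{eq:lower}) have $|S|\le D$, we obtain
\be\label{eq:WR}
W\le(1+3/\gamma)R+C\gamma^2D,\qquad\gamma\ge1 .
\ee
The choice $\gamma=1$ gives $W\le CR$. If $R\le W$, the choice $\gamma=(2W/D)^{1/3}$ gives $W-R\le CD^{1/3}W^{2/3}$.

\medskip\noindent
II. {\em Upper bound on $R$.} Suppose $W<\infty$. We split the observations by randomization, as in Nemirovski (2000). Let $z$ be an independent copy of $\eps$, let $t>0$, and put $y'=y+\sqrt t\,z$ and $y''=y-z/\sqrt t$. Their noises $\eps'$ and $\eps''$ are independent, with coordinate variances $1+t$ and $1+1/t$.

Among models of size at most $D$, choose the first model $\tilde S$ that minimizes $F(y'_{S^c})$ to within $\sqrt D$. For $\mu\in\Theta$ the model $B$ is a competitor, so
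$$
F(y'_{\tilde S^c})\le F(y'_{B^c})+\sqrt D\le F(\eps')+2\sqrt D .
$$
Using $|\mu_i|\le\min(|\mu_i|,|y_i'|)+|\eps_i'|$ on $B\setminus\tilde S$, we get
$$
\|\mu_{\tilde S^c}\|\le\|\mu_{B^c}\|+F(y'_{\tilde S^c})+\|\eps_B'\|\le F(\eps')+\|\eps'_B\|+3\sqrt D .
$$
By Minkowski's inequality and the independence of $\tilde S$ and $\eps''$,
$$
E\|y''_{\tilde S}-\mu\|^2\le(1+t)(\sqrt W+4\sqrt D)^2+(1+1/t)D .
$$
Taking the conditional expectation of $y''_{\tilde S}$ given $y$ removes the randomization without increasing the risk. Minimizing over $t$ yields
\be\label{eq:RW}
R\le(\sqrt W+5\sqrt D)^2 .
\ee
Since $D\le2W$, this gives $R\le CW$ and $R-W\le CD^{1/3}W^{2/3}$.

\medskip\noindent
III. {\em The MAP estimator.} Apply Theorem \ref{th:universal} with $\gamma=(7R/D)^{1/3}$ to an estimator whose maximal risk over $\Theta$ is at most $R+D$. \hfill$\Box$

\subsection*{Proof of Corollaries \ref{cor:kraft}--\ref{cor:family}}
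Let $r(\tm,S)<\infty$. Apply (\ref{eq:lower}) to the vector equal to $t>1$ on $S$ and to zero elsewhere. The right-hand side is at most $(1+\eta)r(\tm,S)+C\eta^{-2}|S|$ for all $t$, while every proper subset of $S$ has squared bias at least $t^2$. For large $t$ the minimum is therefore attained at $S$, and
$$
2\ln\nu(S)^{-1}\le(1+\eta)r(\tm,S)+C\eta^{-2}|S| .
$$
Summing $\nu(S)$ over $S$ proves the first part of Corollary \ref{cor:kraft}. For the second part, choose a probability distribution with $\nu(S)\ge e^{-\psi(S)/2}$ in (\ref{eq:anynu}), and note that $1-\nu(\emptyset)\le\psi(\emptyset)/2\le\psi(S)/2$.

For Corollary \ref{cor:family}, we have $D(\Theta_\F)=k$ and hence $R\ge k/7$. Corollary \ref{cor:kraft} gives
$$
2\ln|\F|\le(1+\eta)R+Ck/\eta^2 .
$$
On the other hand, (\ref{eq:Wpen}) with the uniform prior on $\F$ and $\gamma=1/\eta$ gives
$$
W\le2(1+\eta)\ln|\F|+2k/\eta ,
$$
and $R\le W+10\sqrt{kW}+25k$ by (\ref{eq:RW}). The two assertions follow on taking $\eta=1$ and $\eta=\{k/(k+\ln|\F|)\}^{1/3}$ respectively. \hfill$\Box$

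\subsection*{Proof of Corollary \ref{cor:regression}}
Let $u^1,\dots,u^M$ be a maximal set of unit vectors whose supports belong to $\F$ and whose pairwise distances exceed $1/4$. Then $2\le M<\infty$. By maximality and continuity, every unit vector of $\Theta_\F$ is within $1/4$ of some $u^s$.

Let $G=\max_{S\in\F}\|\xi_S\|$ for a standard Gaussian vector $\xi$. Then $G=\langle\xi,u\rangle$ for some unit vector $u\in\Theta_\F$. Each difference $u-u^s$ is supported on a union of two members of $\F$, so
$$
G\le\max_s\langle\xi,u^s\rangle+\frac{\sqrt2}{4}\,G .
$$
Hence $W(\Theta_\F)=EG^2\le4E\max_s\langle\xi,u^s\rangle^2\le C\ln M$. Theorem \ref{th:formula} and Corollary \ref{cor:family} imply $\ln M\ge c(k+\ln|\F|)$. (The order of $EG^2$ can also be deduced from Talagrand, 1994.)

Put $\beta^s=tu^s$ with $t^2=(\ln M)/(4\phi_{\max})$. For $s\ne s'$,
$$
\frac{t^2\phi_{\min}}{16}\le\|X\beta^s-X\beta^{s'}\|^2\le\ln M .
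$$
The pairwise Kullback--Leibler divergences are thus at most $(\ln M)/2$. Under this condition and $M\ge2$, Birg\'e's form of Fano's lemma (Massart, 2007, Corollary 2.18) states that every rule for identifying $s$ errs with probability at least $0.15$ for some $s$. Apply it to the rule that selects the $X\beta^s$ nearest to $\tilde y$. The maximal risk of $\tilde y$ is then at least $0.15\,t^2\phi_{\min}/64$. \hfill$\Box$

\subsection*{Proof of Corollary \ref{cor:groups}}
We first check Assumption (P). Adding one index to a vector that a model $A$ already meets in $h_j$ components contributes at most $(h_j+1)/12$ to $\sum_{i\notin A}\pi(A\cup\{i\})/\pi(A)$. The vectors not met by $A$ together contribute at most $(m_0+1)/12$. The total is at most $(|A|+2m_0+1)/12\le(|A|+1)/4$. Also, $\pi_0(m_0)\ge(11/12)12^{-m_0}$ and $\pi_j(h)\ge12^{-h}$, so
\be\label{eq:AGcode}
\ln\pi(S)^{-1}\le\ln N(S)+C(|S|+1).
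\ee

Apply Theorem \ref{th:lower} with $\eta=1/\gamma$ to an estimator whose maximal risk over $\Theta$ is at most $R(\Theta)+1$. Put $U=(1+1/\gamma)(R(\Theta)+1)+C\gamma^2D(\Theta)$, and fix $\mu\in\Theta$. For each permutation $g$ in the invariance group, (\ref{eq:lower}) at $g\mu$ provides a model $S_g\subseteq B(\mu)$ with
$$
\|\mu_{S_g^c}\|^2+2\ln\nu(gS_g)^{-1}\le U .
$$
Some $S\subseteq B(\mu)$ equals $S_g$ for a fraction at least $2^{-|B|}$ of the permutations. The orbit of $S$ has at least $N(S)$ elements, so the average of $\nu(gS)$ over $g$ is at most $1/N(S)$. Therefore
$$
\|\mu_{S^c}\|^2+2\ln N(S)\le U+2|B|\ln2 .
$$
Use this $S$ and (\ref{eq:AGcode}) in Theorem \ref{th:upper}. \hfill$\Box$

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abramovich, F., Benjamini, Y., Donoho, D.L. \& Johnstone, I.M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. {\em Ann. Statist.} {\bf 34}, 584--653.

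Abramovich, F. \& Grinshtein, V. (2013a). Estimation of a sparse group of sparse vectors. {\em Biometrika} {\bf 100}, 355--370.

Abramovich, F. \& Grinshtein, V. (2013b). Model selection in regression under structural constraints. {\em Electron. J. Statist.} {\bf 7}, 480--498.

Abramovich, F., Grinshtein, V. \& Pensky, M. (2007). On optimality of Bayesian testimation in the normal means problem. {\em Ann. Statist.} {\bf 35}, 2261--2286.

Barron, A., Birg\'e, L. \& Massart, P. (1999). Risk bounds for model selection via penalization. {\em Probab. Theory Related Fields} {\bf 113}, 301--413.

Barvinok, A. \& Samorodnitsky, A. (2007). Random weighting, asymptotic counting, and inverse isoperimetry. {\em Israel J. Math.} {\bf 158}, 159--191.

Birg\'e, L. \& Massart, P. (2001). Gaussian model selection. {\em J. Eur. Math. Soc.} {\bf 3}, 203--268.

Cai, T.T., Zhang, A.R. \& Zhou, Y. (2022). Sparse group lasso: optimal sample complexity, convergence rate, and statistical inference. {\em IEEE Trans. Inform. Theory} {\bf 68}, 5975--6002.

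Casella, G. \& Strawderman, W.E. (1981). Estimating a bounded normal mean. {\em Ann. Statist.} {\bf 9}, 870--878.

Chung, F.R.K., Graham, R.L., Frankl, P. \& Shearer, J.B. (1986). Some intersection theorems for ordered sets and graphs. {\em J. Combin. Theory A} {\bf 43}, 23--37.

Donoho, D.L. (1993). Unconditional bases are optimal bases for data compression and for statistical estimation. {\em Appl. Comput. Harmon. Anal.} {\bf 1}, 100--115.

Donoho, D.L. \& Johnstone, I.M. (1994a). Ideal spatial adaptation by wavelet shrinkage. {\em Biometrika} {\bf 81}, 425--455.

Donoho, D.L. \& Johnstone, I.M. (1994b). Minimax risk over $l_p$-balls for $l_q$-error. {\em Probab. Theory Related Fields} {\bf 99}, 277--303.

Donoho, D.L., Johnstone, I.M., Hoch, J.C. \& Stern, A.S. (1992). Maximum entropy and the nearly black object. {\em J. Roy. Statist. Soc. B} {\bf 54}, 41--81.

Donoho, D.L., Johnstone, I.M., Kerkyacharian, G. \& Picard, D. (1995). Wavelet shrinkage: asymptopia? {\em J. Roy. Statist. Soc. B} {\bf 57}, 301--369.

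Donoho, D.L., Liu, R.C. \& MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. {\em Ann. Statist.} {\bf 18}, 1416--1437.

Jia, Z. \& Polyanskiy, Y. (2025). Testing and estimation in orthosymmetric Gaussian sequence model. arXiv:2507.16734.

Jiang, W. \& Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. {\em Ann. Statist.} {\bf 37}, 1647--1684.

Leung, G. \& Barron, A.R. (2006). Information theory and mixing least-squares regressions. {\em IEEE Trans. Inform. Theory} {\bf 52}, 3396--3410.

Li, Z., Zhang, Y. \& Yin, J. (2022). Minimax rates for high-dimensional double sparse structure over $\ell_u(\ell_q)$-balls. arXiv:2207.11888.

Lov\'asz, L. (1983). Submodular functions and convexity. In {\em Mathematical Programming: The State of the Art}, 235--257. Springer.

Massart, P. (2007). {\em Concentration Inequalities and Model Selection}. Springer.

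Mossel, E., Niles-Weed, J., Sun, N. \& Zadik, I. (2022). A second moment proof of the spread lemma. arXiv:2209.11347.

Nemirovski, A. (2000). Topics in non-parametric statistics. In {\em Lecture Notes in Math.} {\bf 1738}, 85--277. Springer.

Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. {\em IEEE Trans. Inform. Theory} {\bf 69}, 1244--1260.

Neykov, M. (2026). Fast near-optimal estimation over symmetric norm balls. arXiv:2606.01554.

Park, J. \& Pham, H.T. (2024). On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. {\em Ann. of Math.} {\bf 199}, 1293--1321.

Prasadan, A. \& Neykov, M. (2024). Information theoretic limits of robust sub-Gaussian mean estimation under star-shaped constraints. arXiv:2412.03832.

Talagrand, M. (1994). The supremum of some canonical processes. {\em Amer. J. Math.} {\bf 116}, 283--325.

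Wu, Z. \& Zhou, H.H. (2013). Model selection and sharp asymptotic minimaxity. {\em Probab. Theory Related Fields} {\bf 156}, 165--191.

\endgroup
\end{document}
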